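\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\bX}{\mathbf{X}}\newcommand{\bx}{\mathbf{x}}
\newcommand{\bY}{\mathbf{Y}}\newcommand{\by}{\mathbf{y}}
\newcommand{\bS}{\mathbf{S}}\newcommand{\bs}{\mathbf{s}}
\newcommand{\bJ}{\mathbf{J}}\newcommand{\bj}{\mathbf{j}}
\newcommand{\bV}{\mathbf{V}}\newcommand{\bv}{\mathbf{v}}
\newcommand{\bZ}{\mathbf{Z}}\newcommand{\bN}{\mathbf{N}}
\newcommand{\bG}{\mathbf{G}}\newcommand{\bw}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}\newcommand{\be}{\mathbf{e}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}\newcommand{\cL}{\mathcal{L}}
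\newcommand{\cM}{\mathcal{M}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}\newcommand{\cY}{\mathcal{Y}}
\newcommand{\PP}{\mathbb{P}}\newcommand{\EE}{\mathbb{E}}
\newcommand{\nb}{\mathrm{nb}}

\title{Capacity without Shared Randomness against a State-Aware Adversary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study jamming of a channel whose memoryless state is known non-causally to the encoder and to the adversary. Budkuley, Dey and Prabhakaran found the capacities of the discrete Gel'fand-Pinsker and the Gaussian Dirty Paper Arbitrarily Varying Channels (GP-AVC and DP-AVC) when the encoder and decoder share unlimited secret randomness. We find both capacities when they share none. The results hold for stochastic encoders under maximum error, with the message known to the adversary, and for deterministic codes under average error, with the message unknown to it. For the GP-AVC, the capacity is zero if the state distribution satisfies Hall's matching condition in a graph defined by the channel, and it equals the randomized capacity otherwise. For the DP-AVC, the randomized capacity is achievable whenever the encoder has more power than the adversary, and the capacity is zero otherwise. More generally, we give the DP-AVC capacity for all parameter values when the adversary sees the state in Gaussian noise of any variance. Infinite variance gives the state-oblivious channel of Sarwate and Gastpar, whose capacity was known only in part. Finally, at rates where shared randomness is needed, $\log(1/\epsilon)+O(1)$ shared bits are necessary and sufficient for error probability $\epsilon$ at all large block lengths.
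\end{abstract}

\section{Introduction}\label{sec:intro}

A message $M$ is to be sent over a channel that depends on an independent and identically distributed (i.i.d.) state $\bS$ and on a jamming signal $\bJ$. The encoder and the adversary both see $\bS$ before transmission begins, and the decoder does not see it. Without the adversary this is the problem of Gel'fand and Pinsker~\cite{gp} and, in the Gaussian case, of Costa~\cite{costa}. With the adversary it is an Arbitrarily Varying Channel (AVC)~\cite{bbt}.

Budkuley, Dey and Prabhakaran~\cite{bdp} determined the capacity of a discrete version (the GP-AVC) and a Gaussian version (the DP-AVC) under randomized coding. Their encoder and decoder share an unlimited secret. They leave open the capacity without this resource, and ask whether $O(\log n)$ shared bits would suffice at block length $n$. These are the questions we take up.

Some care is needed in posing the first question. If the encoder is deterministic and the adversary knows $M$ and $\bS$, then it knows the codeword. That problem contains Shannon's zero-error capacity problem~\cite{ahlswede70}, as noted in~\cite{bdp}, and we do not address it. We use the two other standard formulations~\cite{ahlswede78}. In one, the adversary and the error criterion are exactly those of~\cite{bdp}, and the encoder may randomize privately. In the other, the code is deterministic and the message is uniform and unknown to the adversary.

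For channels without a random state the answers are classical. Ahlswede~\cite{ahlswede78} showed that the capacity of a discrete AVC is either zero or the randomized capacity. By results of Ericson~\cite{ericson} and Csisz\'ar and Narayan~\cite{cn88}, it is zero exactly when the AVC is symmetrizable. A Gaussian AVC has its randomized capacity if the encoder has more power than the adversary, and zero capacity otherwise~\cite{cn91}. Ahlswede's argument sends a key in a short prefix. It does not apply under a power constraint, since the adversary can spend all its energy on the prefix.

Less is known when there is a random state. Sarwate and Gastpar~\cite{sg} studied the DP-AVC with an adversary that does not see $\bS$. They gave an achievable rate for deterministic codes, which meets their outer bound for some parameters only. Chen and Boche~\cite{chen-boche} gave lower bounds for joint message and state transmission over discrete channels, again with an adversary that does not see $\bS$. In~\cite{ahlswede86,pereg,budkuley-jaggi} the encoder's side information concerns the adversary's own input, which is a different problem. We know of no earlier determination of either capacity for a state-aware adversary.

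\subsection{Contribution and Organization of the Paper}
Section~\ref{sec:setup} describes the channels and codes. The results are stated in Section~\ref{sec:results} and summarized here.
\begin{itemize}
\item Theorem~\ref{thm:gp} gives the capacity of every state-aware GP-AVC without shared randomness. Positivity is not decided state by state, because the adversary can imitate a sender who faces a different state. Our decoder first obtains a short list of candidate keys and then compares them in pairs. List decoding of AVCs goes back to~\cite{hughes}, and pairwise comparison to~\cite{cn88}. Here each candidate carries a claim about the state, which the decoder checks against the channel output. Theorem~\ref{thm:gpV} extends the result to a class of partially informed adversaries.
\item Theorem~\ref{thm:dp} gives the capacity of the DP-AVC without shared randomness, for all parameters and any Gaussian observation of the state by the adversary. This also closes the gap in~\cite{sg}. The encoder conveys a key by cancelling the state and staying silent on a few segments of the block. The adversary can cover some of these silences, but it cannot create one. That an adversary cannot remove a signal it does not know was used for authentication by Graves et al.~\cite{graves}.
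\item Theorem~\ref{thm:key} shows that, at rates which need shared randomness, the best error probability with $K$ shared key values is of order $1/K$. Boche and N\"otzel~\cite{boche-noetzel} found this scaling for finite AVCs without a random state, including quantum ones. For the Gaussian AVC without state, the bound in~\cite{sg} is of order $n/K$.
\end{itemize}
The proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:conclusion} lists what remains open. The appendices prove the auxiliary lemmas.

\section{Notation and Problem Setup}\label{sec:setup}
\subsection{Notation}
Random variables, their values and their alphabets are written as $X$, $x$ and $\cX$, and vectors are in boldface. The set of conditional distributions on $\cX$ given $\cY$ is $\cP(\cX|\cY)$. Distributions chosen by the adversary are denoted by $Q$. We write $[K]=\{1,\dots,K\}$, $\|\cdot\|$ for the Euclidean norm, and $\cB(r)$ for the closed ball of radius $r$ about the origin of $\mathbb{R}^n$. Logarithms are to base $2$.

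In both channels below the pairs $(S_i,V_i)$ are i.i.d. The encoder sees $\bS$ and the adversary sees $\bV$, both non-causally. The adversary is \emph{state-aware}, as in~\cite{bdp}, if $V=S$. It is \emph{state-oblivious} if $V$ is constant.

\subsection{The Gel'fand-Pinsker AVC (GP-AVC)}
The alphabets $\cX,\cS,\cV,\cJ,\cY$ are finite, and $P_S$ and $P_V$ are strictly positive. Given $(\bx,\bs,\bj)$, the output has distribution $\prod_i W(y_i|x_i,s_i,j_i)$. There are no cost constraints.

\subsection{The Dirty Paper AVC (DP-AVC)}
The output and the adversary's observation are
\[
\bY=\bX+\bS+\bJ+\bZ,\qquad \bV=\bS+\bN .
\]
Here $\bS,\bZ,\bN$ are independent white Gaussian vectors with zero mean and variances $\sigma_S^2>0$, $\sigma^2\ge0$ and $\nu\in[0,\infty]$. The value $\nu=\infty$ means that the adversary observes nothing. The inputs must always satisfy $\|\bX\|^2\le nP$ and $\|\bJ\|^2\le n\Lambda$, where $P,\Lambda>0$. The adversary's uncertainty about the state is
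\[
D=\mathrm{Var}(S|V)=\frac{\sigma_S^2\nu}{\sigma_S^2+\nu},
\]
with $D=\sigma_S^2$ for $\nu=\infty$.

\subsection{Codes and Capacities}\label{sec:codes}
An $(n,R)$ \emph{deterministic code} has a message set $\cM$ with $|\cM|\ge2^{nR}$, an encoder $\psi:\cM\times\cS^n\to\cX^n$ and a decoder $\phi:\cY^n\to\cM\cup\{0\}$, where $0$ signals failure. A \emph{randomized code} is a random deterministic code $(\Psi,\Phi)$ with a fixed message set, independent of $(M,\bS,\bV)$. The adversary knows its distribution but not its realization. A \emph{stochastic code} is a randomized code whose decoder is not random, so it uses no shared randomness. With $M$ uniform, define
\[
P_e=\max_m\sup_{Q_{\bJ|\bV}}\PP(\Phi(\bY)\ne m\,|\,M=m),\qquad
\bar P_e=\sup_{Q_{\bJ|\bV}}\PP(\Phi(\bY)\ne M).
\]
Under $P_e$, which is the criterion of~\cite{bdp}, the strategy may depend on the message. Under $\bar P_e$ it may not, and $\bar P_e\le P_e$.

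A rate $R$ is achievable if there are $(n,R)$ codes whose error probability tends to zero as $n\to\infty$. We consider three suprema of achievable rates:
\begin{itemize}
\item $C_r$, for randomized codes under $P_e$;
\item $C_s$, for stochastic codes under $P_e$;
\item $C_d$, for deterministic codes under $\bar P_e$.
\end{itemize}
Clearly $C_s\le C_r$. Also $C_d\le C_r$, since a shared random permutation of the messages turns average error into maximum error.

We treat $C_s$ and $C_d$ together. The converses are proved for stochastic codes under $\bar P_e$, which covers both. For achievability we construct deterministic codes with a message set $\cM\times\cK$, $|\cM|\ge2^{nR}$, such that
\begin{equation}\label{eq:keyed}
\max_{m\in\cM}\sup_{Q_{\bJ|\bV}}\PP\big(\phi(\bY)\ne(m,\kappa)\,\big|\,\bX=\psi((m,\kappa),\bS)\big)
\end{equation}
is arbitrarily small. Here the \emph{key} $\kappa$ is uniform on $\cK$ and independent of $(\bS,\bV,\bJ)$. Drawing $\kappa$ privately gives a stochastic code with small $P_e$. Treating $\kappa$ as part of the message gives a deterministic code with small $\bar P_e$.

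\section{The Main Results}\label{sec:results}
We first recall the two theorems of~\cite{bdp}. For the state-aware GP-AVC,
\begin{equation}\label{eq:Crgp}
C_r=\max_{P_{U|S},\,x(\cdot,\cdot)}\ \min_{Q_{J|S}}\big(I(U;Y)-I(U;S)\big),
\end{equation}
where $X=x(U,S)$ and $|\cU|\le|\cX|^{|\cS|}$. For the state-aware DP-AVC,
\begin{equation}\label{eq:Crdp}
C_r=\frac12\log\Big(1+\frac{P}{\Lambda+\sigma^2}\Big).
\end{equation}
The converse for~\eqref{eq:Crdp} uses jamming that ignores the state, so~\eqref{eq:Crdp} holds for every $\nu$.

For two states of a GP-AVC, write $s\sim s'$ if there are $Q_1,Q_2\in\cP(\cJ|\cX)$ such that
\begin{equation}\label{eq:edge}
\sum_jQ_1(j|x')W(y|x,s,j)=\sum_jQ_2(j|x)W(y|x',s',j)\qquad\text{for all }x,x',y.
\end{equation}
This relation is symmetric and can be tested by a linear program. If $s=s'$, both $Q_1$ and $Q_2$ can be replaced by their average. Thus $s\sim s$ says that $W(\cdot|\cdot,s,\cdot)$ is symmetrizable in the usual sense. For $\cA\subseteq\cS$, let $\nb(\cA)=\{s':s'\sim s\text{ for some }s\in\cA\}$.

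\begin{theorem}[GP-AVC Capacity]\label{thm:gp}
For the state-aware GP-AVC, with $C_r$ given by~\eqref{eq:Crgp},
\[
C_s=C_d=\begin{cases}
0,&\text{if }P_S(\cA)\le P_S(\nb(\cA))\text{ for every }\cA\subseteq\cS,\\
C_r,&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{remark}\label{rem:pos}
In the second case some state has $s\not\sim s$, and this forces $C_r>0$. To see it, let $U$ in~\eqref{eq:Crgp} be a uniformly random map $\cS\to\cX$, independent of $S$, and let $X=U(S)$. Suppose $I(U;Y)=0$ for some $Q_{J|S}$. Changing the map at a single state shows that $\sum_jQ(j|s)W(y|x,s,j)$ does not depend on $x$. Then $s\sim s$ for every $s$.
\end{remark}

\begin{remark}
Let $X,J,S$ be binary, with $Y=(X,J)$ if $S=0$ and $Y=(J,X)$ if $S=1$. In each state the input appears noiselessly in the output, so $0\not\sim0$ and $1\not\sim1$, and $C_r>0$. However, $0\sim1$. Hence $C_s=C_d=0$ if $P_S$ is uniform, while $C_s=C_d=C_r$ for every other $P_S$.
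\end{remark}

Theorem~\ref{thm:gp} is deduced from a more general statement. Call a GP-AVC \emph{symmetrizable} if there are $Q_{S'|V}$ and $Q_{J|V,S',X'}$ such that
\[
\Gamma(s,s',y|x,x'):=\sum_{v,j}P_{S,V}(s,v)\,Q(s'|v)\,Q(j|v,s',x')\,W(y|x,s,j)
\]
satisfies
\begin{equation}\label{eq:sym}
\Gamma(s,s',y|x,x')=\Gamma(s',s,y|x',x)\qquad\text{for all }x,x',s,s',y.
\end{equation}

\begin{theorem}[GP-AVC with Partial State Knowledge]\label{thm:gpV}
Suppose the vectors $P_{S|V}(\cdot|v)$, $v\in\cV$, are linearly independent. Then $C_s=C_d=0$ if the GP-AVC is symmetrizable, and $C_s=C_d=C_r$ otherwise.
\end{theorem}
The hypothesis holds whenever $V$ is a function of $S$, so it covers the state-aware and the state-oblivious adversary. Here $C_r$ is the operational capacity of Section~\ref{sec:codes}, and the proof needs no formula for it.

For the DP-AVC, define
\[
R_0(a)=\frac12\log\Big(1+\frac{P-a^2\sigma_S^2}{\Lambda+\sigma^2}\Big),\qquad
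\Lambda_0(a)=P-a^2\sigma_S^2+(1+a)^2D .
\]
An encoder that spends power $a^2\sigma_S^2$ on sending $a\bS$ has the rate $R_0(a)$ left for the message. Then $\Lambda_0(a)$ is the power of the part of $\bX+\bS$ that the adversary cannot predict.

\begin{theorem}[DP-AVC Capacity]\label{thm:dp}
For every DP-AVC,
\begin{equation}\label{eq:dp}
C_s=C_d=\sup\big\{R_0(a):\ 0\le a\le\sqrt P/\sigma_S,\ \Lambda_0(a)>\Lambda\big\},
\end{equation}
where the supremum of the empty set is $0$. In particular, for the state-aware adversary $(\nu=0)$,
\[
C_s=C_d=\begin{cases}
\frac12\log\big(1+\frac{P}{\Lambda+\sigma^2}\big),&\Lambda<P,\\
0,&\Lambda\ge P.
\end{cases}
\]
For the state-oblivious adversary $(\nu=\infty)$,
\[
C_s=C_d=\begin{cases}
\frac12\log\big(1+\frac{P}{\Lambda+\sigma^2}\big),&\Lambda\le P+\sigma_S^2,\\[3pt]
\frac12\log\Big(1+\frac{P-(\Lambda-P-\sigma_S^2)^2/(4\sigma_S^2)}{\Lambda+\sigma^2}\Big),&P+\sigma_S^2<\Lambda<(\sqrt P+\sigma_S)^2,\\[3pt]
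0,&\Lambda\ge(\sqrt P+\sigma_S)^2.
\end{cases}
\]
\end{theorem}

\begin{remark}
For $\nu=\infty$, \cite[Corollary~1]{sg} gives $C_d=C_r$ when $\Lambda<(P+\alpha\sigma_S^2)^2/(P+\alpha^2\sigma_S^2)$, where $\alpha=P/(P+\Lambda+\sigma^2)$. By the Cauchy--Schwarz inequality this bound is strictly below the exact threshold $P+\sigma_S^2$. The outer bound of~\cite{sg} equals $C_r$ for all $\Lambda\le(\sqrt P+\sigma_S)^2$. Correlating the input with the state in order to defeat symmetrization is an idea from~\cite{sg}; see also~\cite{sutivong}.
\end{remark}

Let $\epsilon^*(n,R,K)$ be the infimum of $P_e$ over $(n,R)$ randomized codes whose decoder takes at most $K$ values.

\begin{theorem}[Amount of Shared Randomness]\label{thm:key}
Consider a DP-AVC, or a GP-AVC as in Theorem~\ref{thm:gpV}, and let $C_s<R<C_r$. There are $c,c_1,c_2>0$ such that, for all large $n$ and all $1\le K\le2^{cn}$,
\[
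c_1/K\le\epsilon^*(n,R,K)\le c_2/K .
\]
The upper bound holds for every $R<C_r$, and it is attained by a uniform choice among $K$ deterministic codes.
\end{theorem}
Thus any number of shared bits that tends to infinity, however slowly, suffices to achieve $C_r$. No private randomness is needed in addition.

\section{Proofs}\label{sec:proofs}
\subsection{Proof of Theorems~\ref{thm:gp} and~\ref{thm:gpV}: The Gel'fand-Pinsker AVC}
We prove Theorem~\ref{thm:gpV} and then specialize it.

\subsubsection{Converse}
Suppose~\eqref{eq:sym} holds, and fix a stochastic code with encoding kernel $P(\bx|m,\bs)$. The adversary draws $S_i'\sim Q(\cdot|V_i)$ independently for each $i$. It picks a uniform message $M'$ and draws $\bX'\sim P(\cdot|M',\bS')$. It then sends $J_i\sim Q(\cdot|V_i,S_i',X_i')$, again independently. The probability that $(M,M',\bY)=(m,m',\by)$ is
\[
\frac1{|\cM|^2}\sum_{\bs,\bs',\bx,\bx'}P(\bx|m,\bs)P(\bx'|m',\bs')\prod_{i=1}^n\Gamma(s_i,s_i',y_i|x_i,x_i'),
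\]
which is symmetric in $(m,m')$. Therefore
\begin{equation}\label{eq:half}
2\bar P_e\ge\PP(\phi(\bY)\ne M)+\PP(\phi(\bY)\ne M')\ge\PP(M\ne M')\ge1-2^{-nR}.
\end{equation}
No positive rate is achievable. In the non-symmetrizable case, the converse is the bound $C_s,C_d\le C_r$.

\subsubsection{Achievability}
Assume that the channel is not symmetrizable and that $0<R<R'<C_r$. In particular $|\cX|\ge2$. We need three lemmas. The first supplies the comparison between two candidates.

\begin{lemma}\label{lem:test}
There are functions $f:(\cX\times\cS)^2\times\cY\to[-1,1]$ and $g:\cV\to[-1,1]$ with $f(t,t',y)=-f(t',t,y)$ and $\gamma:=\EE g(V)>0$, such that for all $v\in\cV$, $j\in\cJ$ and $t'\in\cX\times\cS$,
\begin{equation}\label{eq:test}
\sum_{x,s,y}\frac{P_{S|V}(s|v)}{|\cX|}W(y|x,s,j)\,f\big((x,s),t',y\big)\ge g(v).
\end{equation}
\end{lemma}

The second gives a list code in which the false candidates come from a small set. This set does not depend on what was sent.

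\begin{lemma}\label{lem:list}
There is a constant $L_1$ with the following property. For every finite set $\cT$ and every $\epsilon>0$ there are a block length $n_2$, an encoder $\cT\times\cS^{n_2}\to\cX^{n_2}$, a list decoder $\cL(\by)\subseteq\cT$, a set $\cV^*\subseteq\cV^{n_2}$ of probability at least $1-\epsilon$, and sets $\cF(\bv,\bj)\subseteq\cT$ of size at most $L_1$, such that
\[
\PP\big(t\in\cL(\bY)\subseteq\{t\}\cup\cF(\bv,\bj)\,\big|\,t\text{ sent},\bV=\bv,\bJ=\bj\big)\ge1-\epsilon
\]
for all $\bv\in\cV^*$, all $\bj$ and all $t\notin\cF(\bv,\bj)$.
\end{lemma}

The third shows that a short key is enough.

\begin{lemma}\label{lem:famgp}
For every GP-AVC and $0<R'<C_r$ there are $c,L>0$ such that, for all large $n$ and all $K\le2^{cn}$, there are $K$ deterministic $(n,R')$ codes whose uniform mixture has $P_e\le L/K$.
\end{lemma}

Lemmas~\ref{lem:test} and~\ref{lem:list} are proved in Appendix~\ref{app:gp}, and Lemma~\ref{lem:famgp} in Appendix~\ref{app:fam}.

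\noindent\emph{Code construction:}
Fix an integer $\ell$ and $\epsilon>0$. Let $\cK=\cX^\ell$ and $\cT=(\cX\times\cS)^\ell$. Take the list code of Lemma~\ref{lem:list} for $\cT$. Take $|\cK|$ codes of length $n-\ell-n_2$ from Lemma~\ref{lem:famgp}, indexed by the keys. Since $\ell$ and $n_2$ do not depend on $n$, the overall rate exceeds $R$ for large $n$.

\noindent\emph{Encoding:}
\begin{itemize}
\item In the first $\ell$ channel uses, send $\kappa=(\kappa_1,\dots,\kappa_\ell)$ uncoded.
\item In the next $n_2$ uses, send the \emph{tag} $T=((\kappa_1,S_1),\dots,(\kappa_\ell,S_\ell))$ with the list code.
\item In the remaining uses, send $m$ with the code indexed by $\kappa$.
\end{itemize}

\noindent\emph{Decoding:}
\begin{itemize}
\item Compute the list $\cL$ from the second phase. For two tags, use the first phase to compute
\[
F(t,t')=\sum_{i=1}^\ell f(t_i,t_i',Y_i).
\]
\item Look for $t\in\cL$ with $F(t,t')>0$ for every other $t'\in\cL$. By antisymmetry there is at most one such tag. Declare failure if there is none.
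\item Read the key from $t$, and decode the third phase with the corresponding code.
\end{itemize}

\noindent\emph{Probability of error analysis:}
Fix $m$ and a jamming strategy. By Hoeffding's inequality~\cite{hoeffding}, $\sum_{i\le\ell}g(V_i)\ge\ell\gamma/2$ except with probability $e^{-\ell\gamma^2/8}$. The second-phase part of $\bV$ lies in $\cV^*$ except with probability $\epsilon$.

Condition on the entire pair $(\bV,\bJ)=(\bv,\bj)$, where $\bv$ has both of these properties. The key is still uniform and independent of the states. The states are independent with laws $P_{S|V}(\cdot|v_i)$. The set $\cF$ of Lemma~\ref{lem:list} is now fixed.

For each fixed $t'\in\cF$, the terms of $F(T,t')$ are independent and lie in $[-1,1]$. By~\eqref{eq:test}, the $i$-th term has mean at least $g(v_i)$. Hoeffding's inequality gives
\[
\PP\big(F(T,t')\le0\text{ for some }t'\in\cF\,\big|\,\bv,\bj\big)\le L_1e^{-\ell\gamma^2/8}.
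\]
This event includes $T\in\cF$, because $F(t,t)=0$. The second-phase states are independent of $T$, so Lemma~\ref{lem:list} applies. With a further loss of $\epsilon$ in probability, we have $T\in\cL\subseteq\{T\}\cup\cF$, and the decoder selects $T$.

Finally, a decoder that is given $\kappa$ errs in the third phase with probability at most $L|\cX|^{-\ell}$. Indeed, the adversary's observations of the first two phases serve only as private randomness in the third. Hence~\eqref{eq:keyed} is at most
\[
(L_1+1)e^{-\ell\gamma^2/8}+2\epsilon+L|\cX|^{-\ell}
\]
for all large $n$. The constants $L_1$, $L$ and $\gamma$ do not depend on $\ell$ or $\epsilon$, so this can be made arbitrarily small. Theorem~\ref{thm:gpV} follows.

\subsubsection{The state-aware case}
Let $V=S$ and put $\pi(s,s')=P_S(s)Q(s'|s)$. Then
\[
\Gamma(s,s',y|x,x')=\pi(s,s')\sum_jQ(j|s,s',x')W(y|x,s,j).
\]
If~\eqref{eq:sym} holds, summing over $y$ shows that $\pi$ is symmetric. Cancelling $\pi$ then shows that $s\sim s'$ whenever $\pi(s,s')>0$.

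Conversely, suppose some coupling of $P_S$ with itself is supported on the relation $\sim$. Averaging it with its transpose gives a symmetric such coupling $\pi$. For each unordered pair $s\sim s'$ take $Q_1,Q_2$ from~\eqref{eq:edge}, with $Q_1=Q_2$ if $s=s'$. Setting $Q(j|s,s',x')=Q_1(j|x')$ and $Q(j|s',s,x)=Q_2(j|x)$ gives~\eqref{eq:sym}.

So the channel is symmetrizable if and only if such a coupling exists. By the weighted form of Hall's theorem~\cite{strassen}, a coupling of $P_S$ with itself supported on $\sim$ exists if and only if $P_S(\cA)\le P_S(\nb(\cA))$ for all $\cA\subseteq\cS$. This proves Theorem~\ref{thm:gp}.

\subsection{Proof of Theorem~\ref{thm:dp}: The Dirty Paper AVC}
When a block is cut into $B$ segments of equal length, we write $\bx^{(i)}$ for the $i$-th segment of $\bx$.

\subsubsection{Achievability}
We use a family of dirty paper codes in which, whatever the state and noise, all but a few codes behave typically. The following lemma is proved in Appendix~\ref{app:fam}.

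\begin{lemma}\label{lem:famdp}
Let $P_0,P_1,N_0>0$ and $0<R<\frac12\log(1+P_0/N_0)$. There are $\eta,c,L>0$ such that, for all large $n$ and all $K\le2^{cn}$, there are deterministic $(n,R)$ codes $(\psi_k,\phi_k)$, $k\in[K]$, with $\|\psi_k(m,\bs)\|^2\le nP_0$ and the following property.
\begin{enumerate}[(a)]
\item For every $m$, $\bs\in\cB(\sqrt{nP_1})$ and $\bw\in\cB(\sqrt{nN_0})$, all but at most $L$ indices $k$ satisfy
\[
\phi_k\big(\psi_k(m,\bs)+\bs+\bw+\be\big)=m\qquad\text{for all }\be\in\cB(\eta\sqrt n).
\]
\end{enumerate}
Moreover, for each $\delta\in(0,1)$ there is a constant $L'$ such that, for any fixed $B$ and $K$ and all large $n=B\ell$, the codes can be chosen to have a second property.
\begin{enumerate}[(a)]
\setcounter{enumi}{1}
\item For every $m$, $\bs\in\cB(\sqrt{nP_1})$ and $\bb\in\mathbb{R}^n$, all but at most $L'B$ indices $k$ satisfy
\[
1-\delta\le\frac{\|\psi_k(m,\bs)^{(i)}+\bb^{(i)}\|^2}{\ell P_0+\|\bb^{(i)}\|^2}\le1+\delta\qquad\text{for all }i\in[B].
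\]
\end{enumerate}
\end{lemma}

Fix $a\ge0$ with $\Lambda_0(a)>\Lambda$, and let $0<R<R_0(a)$. Choose $0<P_0<P-a^2\sigma_S^2$ and $N_0>\Lambda+\sigma^2$ such that
\[
R<\tfrac12\log(1+P_0/N_0),\qquad\Lambda_1:=P_0+(1+a)^2D>\Lambda .
\]
Choose $\Lambda<\Lambda'<\Lambda''<\Lambda_1$, and put $\tau=\Lambda''+\sigma^2$ and $\beta=1-\Lambda/\Lambda'>0$. Then take $\delta\in(0,1)$ so small that
\begin{equation}\label{eq:delta}
P':=(1+\delta)\big(P_0+a^2(\sigma_S^2+\delta)\big)<P,\qquad(1-\delta)(\Lambda_1+\sigma^2-\delta)>\tau .
\end{equation}
Let $P_1=(1+a)^2(\sigma_S^2+1)$, and let $\eta,L,L'$ be given by Lemma~\ref{lem:famdp}. Finally, take any prime $q$ large enough that
\begin{equation}\label{eq:q}
P'+\frac{\sigma_S^2+\delta}{q}\le P,\qquad\frac{2(P_0+P_1)}{q}\le\eta^2,\qquad\beta q\ge4 .
\end{equation}
We may assume $n=q^2\ell$. For other $n$ we leave fewer than $q^2$ uses idle and run the argument with slightly larger $R$ and $\Lambda$.

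\noindent\emph{Code construction:}
\begin{itemize}
\item Cut the block into $B=q^2$ segments of length $\ell$, and index them by the points of the plane $\mathbb{F}_q^2$.
\item The keys are the $K=q^3$ polynomials $k$ of degree at most two over $\mathbb{F}_q$. The \emph{silent set} of $k$ is its graph $\cI_k=\{(z,k(z)):z\in\mathbb{F}_q\}$. Any three points of $\cI_k$ determine $k$.
\item Take codes $(\psi_k,\phi_k)$ with both properties of Lemma~\ref{lem:famdp}.
\end{itemize}

\noindent\emph{Encoding:}
Compute $\bX_0=\psi_\kappa(m,(1+a)\bS)$ and set
\[
\bX^{(i)}=\begin{cases}-\bS^{(i)},&i\in\cI_\kappa,\\ \bX_0^{(i)}+a\bS^{(i)},&i\notin\cI_\kappa.\end{cases}
\]
If this vector violates the power constraint, send zero instead.

\noindent\emph{Decoding:}
Call segment $i$ \emph{quiet} if $\|\bY^{(i)}\|^2\le\ell\tau$. If exactly one key $k$ has all the quiet segments in $\cI_k$, output $(\phi_k(\bY),k)$. Otherwise declare failure.

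\noindent\emph{Probability of error analysis:}
Fix $m$ and a jamming strategy. Let $\cG=\{i:\|\bJ^{(i)}\|^2\le\ell\Lambda'\}$ be the set of lightly jammed segments. The adversary's power constraint gives $|\cG|\ge\beta q^2$. Consider the following events.
\begin{align*}
E_1&:\ \|\bS^{(i)}\|^2\le\ell(\sigma_S^2+\delta)\text{ for all }i,\\
E_2&:\ \|\bJ+\bZ\|^2\le nN_0,\ \text{ and }\ \|\bJ^{(i)}+\bZ^{(i)}\|^2\le\ell\tau\text{ for all }i\in\cG,\\
E_3&:\ \|(1+a)\bS^{(i)}+\bJ^{(i)}+\bZ^{(i)}\|^2\ge\ell\big((1+a)^2D+\sigma^2-\delta\big)\text{ for all }i.
\end{align*}
For fixed $q$, each has probability tending to one as $n\to\infty$, uniformly over strategies. For $E_1$ this is the law of large numbers. For $E_2$ we also use that, given $\bJ$, the variable $\langle\bJ^{(i)},\bZ^{(i)}\rangle$ is centred with variance at most $n\Lambda\sigma^2$. For $E_3$, condition on $(\bV,\bJ)$. The vector in question is then Gaussian, with covariance $(1+a)^2D+\sigma^2$ times the identity. Projecting it on a hyperplane orthogonal to its mean bounds its squared norm below by $((1+a)^2D+\sigma^2)\chi^2_{\ell-1}$.

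Now condition on values of $(\bS,\bJ,\bZ)$ for which $E_1,E_2,E_3$ hold. The key remains uniform. Call it \emph{good} if three conditions are met:
\begin{itemize}
\item it satisfies (a) for $\bs=(1+a)\bS$ and $\bw=\bJ+\bZ$;
\item it satisfies (b) for the same $\bs$ and each of $\bb=a\bS$, $\bb=(1+a)\bS$ and $\bb=(1+a)\bS+\bJ+\bZ$;
\item $|\cI_\kappa\cap\cG|\ge3$.
\end{itemize}
The values $\kappa(z)$ are uniform and pairwise independent. So $|\cI_\kappa\cap\cG|$ has mean $\mu=|\cG|/q\ge\beta q\ge4$ and variance at most $\mu$. By Chebyshev's inequality, it is at most $2$ with probability at most $\mu/(\mu-2)^2\le4/\mu$. The key therefore fails to be good with probability at most
\begin{equation}\label{eq:badkey}
\frac{L+3L'q^2}{q^3}+\frac4{\beta q}.
\end{equation}
We show that a good key leads to correct decoding.

\emph{The power constraint holds.} By (b) with $\bb=a\bS$ and by $E_1$, the non-silent segments use energy at most $nP'$. The $q$ silent segments use at most $q\ell(\sigma_S^2+\delta)$. The total is at most $nP$ by~\eqref{eq:q}.

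\emph{The key is recovered.} For $i\notin\cI_\kappa$, property (b) with $\bb=(1+a)\bS+\bJ+\bZ$, together with $E_3$ and~\eqref{eq:delta}, gives
\[
\|\bY^{(i)}\|^2\ge(1-\delta)\,\ell\,(\Lambda_1+\sigma^2-\delta)>\ell\tau .
\]
For $i\in\cI_\kappa\cap\cG$ we have $\bY^{(i)}=\bJ^{(i)}+\bZ^{(i)}$, which is quiet by $E_2$. Thus the quiet segments form a subset of $\cI_\kappa$ with at least three points, and they determine $\kappa$.

\emph{The message is recovered.} We can write
\[
\bY=\bX_0+(1+a)\bS+(\bJ+\bZ)+\be,
\]
where $\be$ equals $-\bX_0-(1+a)\bS$ on the silent segments and zero elsewhere. By (b) with $\bb=(1+a)\bS$ and by~\eqref{eq:q}, we have $\|\be\|^2\le2q\ell(P_0+P_1)\le\eta^2n$. Property (a) gives $\phi_\kappa(\bY)=m$.

Hence the limit superior of~\eqref{eq:keyed} as $n\to\infty$ is at most~\eqref{eq:badkey}. Since $L$, $L'$ and $\beta$ do not depend on $q$, this is arbitrarily small for large $q$. The rate $R$ is achievable.

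\subsubsection{Converse}
The following lemma describes the symmetrizing attack.

\begin{lemma}\label{lem:attack}
Consider an $(n,R)$ stochastic code and a measurable function $\vec{c}(\bV)\in\mathbb{R}^n$. Let $p=\PP(\|\bX+\bS-\vec{c}(\bV)\|^2\le n\Lambda)$. Then $\bar P_e\ge\frac12(p^2-2^{-nR})$.
\end{lemma}
\begin{IEEEproof}
The adversary draws $(M',\bS',\bX')$ from the conditional law of $(M,\bS,\bX)$ given $\bV$. The two triples are then conditionally i.i.d. given $\bV$, and $M,M'$ are independent and uniform. Put $\boldsymbol\Delta=\bX+\bS-\vec{c}(\bV)$ and define $\boldsymbol\Delta'$ likewise. The adversary sends $\boldsymbol\Delta'$ if it is feasible, and zero otherwise.

Let $E$ be the event that $\|\boldsymbol\Delta\|^2\le n\Lambda$, $\|\boldsymbol\Delta'\|^2\le n\Lambda$ and $M\ne M'$. Jensen's inequality gives $\PP(E)\ge p^2-2^{-nR}$. On $E$ we have $\bY=\boldsymbol\Delta+\boldsymbol\Delta'+\vec{c}(\bV)+\bZ$. Both this expression and $E$ are invariant under exchanging the triples. Hence
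\[
2\,\PP(E,\phi(\bY)\ne M)=\PP(E,\phi(\bY)\ne M)+\PP(E,\phi(\bY)\ne M')\ge\PP(E).
\]
\end{IEEEproof}

Let $R>0$. Suppose there are $(n,R)$ stochastic codes with $\bar P_e\to0$ along some infinite sequence of block lengths. We show that $R$ is at most the right-hand side of~\eqref{eq:dp}.

Put $A_n=\langle\bX,\bS\rangle/(n\sigma_S^2)$, so that $|A_n|\le\sqrt{nP}\,\|\bS\|/(n\sigma_S^2)$. After passing to a subsequence, $A_n$ converges in distribution to a law on $[-\sqrt P/\sigma_S,\sqrt P/\sigma_S]$. Fix a point $a$ in the support of that law. For $\delta\in(0,1)$, the event
\[
E=\big\{|A_n-a|<\delta,\ \big|\|\bS\|^2/n-\sigma_S^2\big|<\delta\big\}
\]
satisfies $\liminf\PP(E)>0$. On $E$,
\begin{equation}\label{eq:onE}
\|\bX-a\bS\|^2\le n\big(P-a^2\sigma_S^2+O(\delta)\big),\qquad|\langle\bX-a\bS,\bS\rangle|\le n\,O(\delta).
\end{equation}
The implied constants depend only on $P$ and $\sigma_S^2$.

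\emph{Step 1: $R\le R_0(a)$.}
Let $\bJ$ be white Gaussian with variance $\Lambda'\in(0,\Lambda)$, independent of everything else. It is feasible with probability tending to one, so the error probability under this jamming tends to zero. The same is true conditionally on $E$. Fano's inequality gives $H(M|\bY,E)\le1+o(1)\log|\cM|$.

Before conditioning, $M$ is uniform and independent of $\bS$. So $\log|\cM|-H(M|\bS,E)$ is at most the relative entropy of $P_{M,\bS|E}$ with respect to $P_MP_{\bS}$. This relative entropy is at most $\log(1/\PP(E))=O(1)$. Since $\bJ+\bZ$ is independent of $(M,\bS,\bX)$, and hence of $E$,
\begin{align*}
(1-o(1))\log|\cM|-O(1)&\le I(M;\bY|\bS,E)\\
&\le h(\bX-a\bS+\bJ+\bZ\,|\,E)-h(\bJ+\bZ)\\
&\le\frac n2\log\Big(1+\frac{P-a^2\sigma_S^2+O(\delta)}{\Lambda'+\sigma^2}\Big).
\end{align*}
The last step uses~\eqref{eq:onE} and the Gaussian maximum entropy bound. Divide by $n$, and let $n\to\infty$, then $\delta\to0$ and $\Lambda'\to\Lambda$.

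\emph{Step 2: $\Lambda_0(a)\ge\Lambda$.}
Let $\hat\bS=\EE[\bS|\bV]$ and $\vec{c}(\bV)=(1+a)\hat\bS$. Then
\[
\bX+\bS-\vec{c}(\bV)=(\bX-a\bS)+(1+a)(\bS-\hat\bS).
\]
We have $\bS-\hat\bS=(D/\sigma_S^2)\bS+\bG$, where $\bG$ is a multiple of $\bN$, taken to be zero if $\nu=\infty$. In particular $\bG$ is white and independent of $(\bX,\bS)$. Thus $\langle\bX-a\bS,\bG\rangle/n\to0$ and $\|\bS-\hat\bS\|^2/n\to D$ in probability. By~\eqref{eq:onE},
\[
\|\bX+\bS-\vec{c}(\bV)\|^2\le n\big(\Lambda_0(a)+O(\delta)\big)
\]
on $E$, apart from an event of vanishing probability. If $\Lambda_0(a)<\Lambda$, then for small $\delta$ the probability $p$ in Lemma~\ref{lem:attack} is bounded away from zero. This contradicts $\bar P_e\to0$.

\emph{Step 3: $\Lambda_0(a_1)>\Lambda$ for some $a_1\ge0$.}
If $\nu=\infty$, then $\Lambda_0$ is linear and increasing, and the claim is clear. If $\nu<\infty$, direct substitution gives $\Lambda_0(\nu/\sigma_S^2)=P+\nu$. So it suffices to exclude $\Lambda\ge P+\nu$. In that case apply Lemma~\ref{lem:attack} with $\vec{c}(\bV)=\bV$, so that $\bX+\bS-\vec{c}(\bV)=\bX-\bN$. The vector $\bN$ is symmetric and independent of $\bX$, and therefore
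\[
p\ge\PP\big(\langle\bX,\bN\rangle\ge0,\ \|\bN\|^2\le n\nu\big)\ge\tfrac12\PP(\|\bN\|^2\le n\nu)\ge\tfrac14-o(1).
\]
Again this contradicts $\bar P_e\to0$.

Since $R_0$ is even and $\Lambda_0(|a|)\ge\Lambda_0(a)$, we may replace $a$ by $|a|$ in the conclusions of Steps 1 and 2. As $R>0$, Step 1 gives $a<\sqrt P/\sigma_S$. The function $\Lambda_0$ is concave because $D\le\sigma_S^2$. By Steps 2 and 3, it exceeds $\Lambda$ at $(1-t)a+ta_1$ for every $t\in(0,1]$. These points lie in $[0,\sqrt P/\sigma_S]$ for small $t$. Letting $t\to0$ and using the continuity of $R_0$ proves~\eqref{eq:dp}.

The two special cases follow from $\Lambda_0(a)=P-a^2\sigma_S^2$ for $\nu=0$, and $\Lambda_0(a)=P+\sigma_S^2+2a\sigma_S^2$ for $\nu=\infty$.

\subsection{Proof of Theorem~\ref{thm:key}: The Amount of Shared Randomness}
\subsubsection{Achievability}
For the GP-AVC this is Lemma~\ref{lem:famgp}. For the DP-AVC, use Lemma~\ref{lem:famdp}(a) with $P_0=P$, $P_1=2\sigma_S^2$, $\be=0$, and $N_0$ slightly larger than $\Lambda+\sigma^2$. By Gaussian and chi-squared tail bounds, there is $c'>0$ such that, for large $n$ and every strategy, the probability that $\|\bS\|^2>nP_1$ or $\|\bJ+\bZ\|^2>nN_0$ is at most $2^{-c'n}$. The uniform mixture of the $K$ codes then has
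\[
P_e\le L/K+2^{-c'n}\le(L+1)/K\qquad\text{for }K\le2^{\min(c,c')n}.
\]

\subsubsection{Converse}
There is $c_1>0$ such that every $(n,R)$ stochastic code with large $n$ has $\bar P_e\ge c_1$. For the GP-AVC, $C_s<C_r$ implies symmetrizability, so~\eqref{eq:half} applies. For the DP-AVC, the converse above rules out $\bar P_e\to0$ along any subsequence.

If the decoder of a randomized code takes at most $K$ values, one of them has probability at least $1/K$. Conditioned on that value, the code is a stochastic code. Attacking this conditional code gives $P_e\ge\bar P_e\ge c_1/K$.

\section{Discussion and Conclusion}\label{sec:conclusion}
For both channels of~\cite{bdp}, removing the shared randomness either costs nothing or destroys the capacity, and we have identified which happens in every case. When the capacity is destroyed, a key whose length depends on the target error but not on the block length restores it.

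Theorem~\ref{thm:dp} also shows what state knowledge is worth to the adversary. Under randomized coding it is worth nothing, by~\eqref{eq:Crdp}. Without shared randomness, it lowers the jamming power needed to stop all communication from $(\sqrt P+\sigma_S)^2$ to $P$.

Three problems are not settled here. The first is deterministic encoding against an adversary that knows both the message and the state. The second is the GP-AVC with cost constraints, where the adversary can concentrate its budget on our first two phases. The third is to remove the linear independence hypothesis from Theorem~\ref{thm:gpV}, which is used only in Lemma~\ref{lem:test}.

\appendices
\section{Proofs of Lemmas~\ref{lem:test} and~\ref{lem:list}}\label{app:gp}
\subsection{Proof of Lemma~\ref{lem:test}}
Write $t=(x,s)$ and $t'=(x',s')$. For $Q\in\cP(\cX\times\cS\times\cJ|\cV)$, define
\[
\mu_Q(t,t',y)=\frac1{|\cX|}\sum_{v,j}P_{S,V}(s,v)\,Q(x',s',j|v)\,W(y|x,s,j).
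\]
Suppose some $\mu_Q$ is symmetric in $(t,t')$. Its sum over $y$ is
\[
\frac1{|\cX|}\sum_vP_{S,V}(s,v)\,Q(x',s'|v).
\]
This does not depend on $x$, and so by symmetry it does not depend on $x'$. The vectors $P_{S,V}(\cdot,v)$ are linearly independent, so $Q(x',s'|v)$ does not depend on $x'$ either. Hence
\[
Q(x',s',j|v)=|\cX|^{-1}Q(s'|v)\,Q(j|v,s',x'),
\]
and $\mu_Q=\Gamma/|\cX|^2$. This gives~\eqref{eq:sym}, contrary to our assumption.

The compact convex set of all $\mu_Q$ is therefore disjoint from the linear subspace of symmetric arrays. By the separation theorem, there is an array $f$ orthogonal to that subspace with $\min_Q\langle f,\mu_Q\rangle>0$. Orthogonality means that $f$ is antisymmetric in $(t,t')$. Scale it so that $|f|\le1$. Let $g(v)$ be the minimum over $(t',j)$ of the left-hand side of~\eqref{eq:test}. The minimization over $Q$ is separate for each $v$, so $\EE g(V)=\min_Q\langle f,\mu_Q\rangle>0$.

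\subsection{Proof of Lemma~\ref{lem:list}}
Let $\cU$ be the set of maps $u:\cS\to\cX$, and define
\[
\tilde W(y|u,v,j)=\sum_sP_{S|V}(s|v)\,W(y|u(s),s,j).
\]
Consider a triple $(U,\tilde V,\tilde J)$ with $U$ uniform on $\cU$, and let $Y$ be the corresponding output of $\tilde W$. We claim that there is $\eta>0$ such that
\begin{equation}\label{eq:compact}
I(U;\tilde V,\tilde J)\le\eta\ \text{ and }\ \|P_{\tilde V}-P_V\|_\infty\le\eta\quad\Longrightarrow\quad I(U;Y)\ge3\eta .
\end{equation}
If not, compactness gives a triple in which $U$ is independent of $(\tilde V,\tilde J)$, $P_{\tilde V}=P_V$ and $I(U;Y)=0$. Put $Q=P_{\tilde J|\tilde V}$ and
\[
W_Q(y|x,s)=\sum_{v,j}P_{V|S}(v|s)\,Q(j|v)\,W(y|x,s,j).
\]
Then $\sum_sP_S(s)W_Q(y|u(s),s)$ does not depend on $u$. Changing $u$ at one state shows that $W_Q(y|x,s)$ does not depend on $x$. Memoryless jamming with $Q$ would make $\bY$ independent of the message and the code. This contradicts $C_r>0$ and proves the claim. Set $L_1=2\log(|\cV||\cJ|)/\eta$.

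Form an array with rows indexed by $\cT$, in which every element of $\cU^{\cT}$ occurs as a column exactly $r$ times. Its length is $n_2=r|\cU|^{|\cT|}$. Let $u_{t,i}$ be the entry in row $t$ and column $i$. To send $t$, transmit $X_i=u_{t,i}(S_i)$. The decoder lists every $t'$ whose row has empirical mutual information greater than $2\eta$ with $\by$. Let $\cV^*$ consist of the sequences whose type is within $\eta$ of $P_V$ in the maximum norm. It has probability at least $1-\epsilon$ for large $r$.

Fix $\bv\in\cV^*$ and $\bj$. Choose a column $i$ uniformly at random, and put $U_t=u_{t,i}$ and $A=(v_i,j_i)$. The variables $U_t$, $t\in\cT$, are independent and uniform. Take a maximal family of disjoint sets $\mathcal{D}\subseteq\cT$, each of size one or two, with $I(U_{\mathcal D};A)>\eta$. By independence, these mutual informations sum to at most $H(A)\le\log(|\cV||\cJ|)$. The union $\cF=\cF(\bv,\bj)$ of the family therefore has at most $L_1$ elements.

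Suppose $t\notin\cF$ is sent, and let $Y\sim\tilde W(\cdot|U_t,A)$. Maximality gives $I(U_t;A)\le\eta$, so $I(U_t;Y)\ge3\eta$ by~\eqref{eq:compact}. For $t'\notin\cF\cup\{t\}$, maximality also gives
\[
I(U_{t'};Y)\le I(U_{t'};U_t,A)=I(U_{t'};A|U_t)\le I(U_t,U_{t'};A)\le\eta .
\]
Given $(t,\bv,\bj)$, the channel outputs are independent. For each $t'\in\cT$, the joint type of row $t'$ and $\bY$ has mean $P_{U_{t'},Y}$, and each of its entries has variance at most $1/n_2$. Mutual information is uniformly continuous, and $\cT$ is fixed. By Chebyshev's inequality, for large $r$ all these empirical mutual informations are within $\eta/2$ of $I(U_{t'};Y)$ with probability at least $1-\epsilon$. The choice of $r$ does not depend on $(t,\bv,\bj)$. On this event $t\in\cL(\bY)\subseteq\{t\}\cup\cF$.

\section{Proofs of Lemmas~\ref{lem:famgp} and~\ref{lem:famdp}}\label{app:fam}
Both proofs use Ahlswede's code reduction~\cite{ahlswede78}, in the sharper form that is available for exponentially rare failures; compare~\cite{boche-noetzel}.

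\begin{lemma}\label{lem:sample}
Fix $b,\theta>0$. Let $|\Omega|\le2^{bn}$, and suppose that a random code is bad for each $\omega\in\Omega$ with probability at most $2^{-\theta n}$. Draw $K\le2^{\theta n/2}$ independent copies. With probability tending to one, every $\omega$ has at most $2b/\theta$ bad copies.
\end{lemma}
\begin{IEEEproof}
Let $r=\lfloor2b/\theta\rfloor+1$. The probability that some $\omega$ has $r$ bad copies is at most $2^{bn}K^r2^{-\theta nr}\le2^{n(b-\theta r/2)}$, which tends to zero.
\end{IEEEproof}

\subsection{Proof of Lemma~\ref{lem:famgp}}
We first obtain an exponentially small error by concatenation. Choose $R''\in(R',C_r)$ and $\epsilon\in(0,1/12)$ with $(1-6\epsilon)R''-h_b(6\epsilon)>R'$, where $h_b$ is the binary entropy. Take an $(\ell,R'')$ randomized code with $P_e\le\epsilon$, and compose it with a shared uniform permutation of its messages. Its error probability given $(\bv,\bj)\in\cV^\ell\times\cJ^\ell$ is now the same for all messages. Let $e(\bv)$ be the maximum of this probability over $\bj$. A maximum of averages is at most the average of the maxima, so $\EE e(\bV)\le\epsilon$.

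Use $r=\lfloor n/\ell\rfloor$ independent copies of this code on consecutive segments, and leave the remaining uses idle. Add an outer code of length $r$ and minimum distance greater than $6\epsilon r$. By the Gilbert--Varshamov bound and the choice of $\epsilon$, it can carry $\lceil2^{nR'}\rceil$ messages for large $n$.

Call $\bv\in\cV^n$ \emph{regular} if $\sum_{i\le r}e(\bv^{(i)})\le2\epsilon r$. By Hoeffding's inequality, $\bV$ is regular except with probability $e^{-2\epsilon^2r}$. Given any $m$, any regular $\bv$ and any $\bj$, the segment errors are independent. More than $3\epsilon r$ of them occur with probability at most $e^{-2\epsilon^2r}$. Choose $c>0$ such that $e^{-2\epsilon^2r}\le2^{-4cn}$ for large $n$.

Call a realization of the concatenated code bad for $(m,\bv,\bj)$, with $\bv$ regular, if its conditional error probability exceeds $2^{-2cn}$. By Markov's inequality this has probability at most $2^{-2cn}$. There are only exponentially many such triples. Lemma~\ref{lem:sample} gives a constant $L_0$ and, for any $K\le2^{cn}$, a family of $K$ codes of which at most $L_0$ are bad for each triple. Their uniform mixture has
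\[
P_e\le L_0/K+2^{-2cn}+2^{-4cn}\le(L_0+2)/K .
\]

\subsection{Proof of Lemma~\ref{lem:famdp}}
We use Costa's binning~\cite{costa} with uniformly scattered codewords. The decoder is the scaled nearest-neighbour rule familiar from lattice schemes~\cite{esz}. Put
\[
\alpha=\frac{P_0}{P_0+N_0},\qquad d^2=(1-\alpha)^2P_0+\alpha^2N_0=\frac{P_0N_0}{P_0+N_0}.
\]
Then $\log(\sqrt{P_0}/d)=\frac12\log(1+P_0/N_0)$, so we can fix $\eta>0$ with
\begin{equation}\label{eq:eta}
R<\log\frac{\sqrt{P_0}}{d+7\eta}.
\end{equation}
Take $\eta\sqrt n$-nets of $\cB(\sqrt{nP_1})$ and $\cB(\sqrt{nN_0})$, contained in these balls. They can be chosen with at most $(1+2\sqrt{P_1}/\eta)^n$ and $(1+2\sqrt{N_0}/\eta)^n$ points. Let $\tilde\bs$ and $\tilde\bw$ denote the net points nearest to $\bs$ and $\bw$, with ties broken in a fixed order.

\emph{The random code.}
Let $\rho=\sqrt{P_0}+\sqrt{P_1}$. For each of the $\lceil2^{nR}\rceil$ messages, draw a bin of $\lceil n(\rho/\sqrt{P_0})^n\rceil$ points, all independent and uniform in $\cB(\rho\sqrt n)$. The encoder takes the first point $\vec{U}$ of bin $m$ within distance $\sqrt{nP_0}$ of $\alpha\tilde\bs$, and outputs $\bX=\vec{U}-\alpha\tilde\bs$. If there is no such point, it outputs zero. The decoder returns the bin of the point nearest to $\alpha\by$.

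The ball searched by the encoder lies inside $\cB(\rho\sqrt n)$. So the search fails with probability at most $e^{-n}$. Given that it succeeds, $\bX$ is uniform on $\cB(\sqrt{nP_0})$.

A uniform point of this ball has the law of $\sqrt{nP_0}\,\xi\,\bG/\|\bG\|$, where $\bG$ is standard Gaussian and $\PP(\xi\le1-t)=(1-t)^n$. Gaussian and chi-squared tail bounds now give the following. For each $t>0$ there is $\theta_t>0$ such that, for all large $\ell$, all $n\ge\ell$, any segment $i$ of length $\ell$ and any unit vector $\vec{u}\in\mathbb{R}^\ell$,
\begin{equation}\label{eq:conc}
\PP\Big(\big|\|\bX^{(i)}\|^2-\ell P_0\big|>t\ell P_0\ \text{ or }\ |\langle\bX^{(i)},\vec{u}\rangle|>t\sqrt{\ell P_0}\Big)\le2^{-\theta_t\ell}.
\end{equation}

\emph{Property (a).}
Fix $(m,\tilde\bs,\tilde\bw)$ and let $\tilde\bY=\bX+\tilde\bs+\tilde\bw$. Call the code bad for this triple if one of the following occurs:
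\begin{enumerate}[(i)]
\item the encoder's search fails;
\item $|\langle\bX,\tilde\bw\rangle|>nd\eta$;
\item another bin has a point within $(d+7\eta)\sqrt n$ of $\alpha\tilde\bY$.
\end{enumerate}
Event (ii) is exponentially rare by~\eqref{eq:conc} with $\ell=n$. The other bins are independent of $\tilde\bY$, so (iii) has probability at most
\[
2^{nR}\cdot2n\Big(\frac{\rho}{\sqrt{P_0}}\Big)^n\Big(\frac{d+7\eta}{\rho}\Big)^n .
\]
This is exponentially small by~\eqref{eq:eta}. Lemma~\ref{lem:sample} gives $c,L>0$ such that, with probability tending to one, at most $L$ of $K\le2^{cn}$ independent codes are bad for each triple.

For a code that is not bad, $\alpha\tilde\bY-\vec{U}=\alpha\tilde\bw-(1-\alpha)\bX$. Its squared norm is at most $n(d^2+2d\eta)\le n(d+\eta)^2$. The actual received vector $\by=\bX+\bs+\bw+\be$ is within $3\eta\sqrt n$ of $\tilde\bY$. So $\alpha\by$ is within $(d+4\eta)\sqrt n$ of $\vec{U}$, and it is farther than this from every point of every other bin. The decoder returns $m$.

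\emph{Property (b).}
Take a $(\delta/8)$-net of the unit sphere of $\mathbb{R}^\ell$ with at most $(1+16/\delta)^\ell$ points. Let $\vec{u}_1,\dots,\vec{u}_B$ be points of this net. Call the code bad for $(m,\tilde\bs,\vec{u}_1,\dots,\vec{u}_B)$ if the search fails, or if for some $i$ the event in~\eqref{eq:conc} occurs with $t=\delta/4$ and $\vec{u}=\vec{u}_i$.

For fixed $B$ and large $n$, this has probability at most $e^{-n}+B2^{-\theta_t\ell}\le2^{-\theta n/B}$, where $\theta=\frac12\min(1,\theta_t)$. The number of tuples is at most $2^{bn}$, where $b$ does not depend on $B$ because $B\ell=n$. Let $L'=2b/\theta$. By Lemma~\ref{lem:sample}, for fixed $K$ and with probability tending to one, at most $L'B$ codes are bad for each tuple. In particular, some family satisfies this and the conclusion for (a) together.

Given $\bb$, choose $\vec{u}_i$ within $\delta/8$ of the direction of $\bb^{(i)}$, or arbitrarily if $\bb^{(i)}=0$. For a code that is not bad we have $\|\bX^{(i)}\|\le2\sqrt{\ell P_0}$. Therefore
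\[
2|\langle\bX^{(i)},\bb^{(i)}\rangle|\le2\Big(\frac\delta4+\frac\delta8\cdot2\Big)\sqrt{\ell P_0}\,\|\bb^{(i)}\|\le\frac\delta2\big(\ell P_0+\|\bb^{(i)}\|^2\big).
\]
Together with $\big|\|\bX^{(i)}\|^2-\ell P_0\big|\le\delta\ell P_0/4$, this gives (b).

\end{document}
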